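# A universal $v_3$ gap between bounded volume classes of representations into $\mathrm{PSL}_2(\mathbb C)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finitely generated group, the bounded volume classes of any two representations into $\mathrm{PSL}_2(\mathbb C)$ are at distance either $0$ or at least $v_3$. We determine exactly when the distance is $0$. We also show that a dense representation of an arbitrary group is determined up to conjugacy by its volume class, which answers a question of Farre.

## 1. Introduction

Let $G=\mathrm{PSL}_2(\mathbb C)$. Let $\operatorname{vol}(x_0,\dots,x_3)$ be the signed volume of the straight simplex with vertices $x_i\in\overline{\mathbb H}{}^3$. Its supremum is $v_3$. For a representation $\rho:\Gamma\to G$, the cocycle $\operatorname{vol}(\rho(g_0)o,\dots,\rho(g_3)o)$ defines a class $V(\rho)\in H^3_b(\Gamma;\mathbb R)$ independent of $o\in\overline{\mathbb H}{}^3$. Distances between classes refer to the Gromov seminorm.

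### Previous results

* Farre [Fa1] separated discrete faithful representations without parabolics that have different ending laminations. His separating constant $\epsilon(\Gamma)$ depends on the group.
* For Kleinian closed surface groups, under suitable hypotheses, Soma obtained the optimal constant $v_3$; see [So2] and the introduction of [NaS]. Farre [Fa2] showed that quasi-isometric Kleinian closed surface groups without parabolics have the same class.
* Farre [Fa3] separated a dense $\rho$ from $\rho'$ by $v_3$, provided that there is a subgroup on which $\rho$ is dense and $\rho'$ is discrete or geometrically elementary. He left open whether $V(\rho)$ determines a dense $\rho$.
* Nakano and Soma [NaS, Theorem A] proved $\|V(\rho)-V(\rho_M)\|\ge v_3$ in the following setting: $\Gamma$ is a closed surface group, $\rho$ is discrete and non-faithful, and $\rho_M$ is discrete, faithful, geometrically infinite and has no parabolics.

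### New results

We remove the restrictions on the group and on both representations.

Call a representation of a finitely generated group **essential** if its image is dense, a lattice, or a geometrically infinite discrete group.

Suppose $N,N'$ are hyperbolic 3-manifolds marked by the same group, and $e$ is a degenerate end of $N$, with surface $S$ and ending lamination $\lambda$. We say that $N'$ **shares** $e$ if it has a degenerate end with data $(S',\lambda')$ and there is a homeomorphism $(S,\lambda)\to(S',\lambda')$ homotopic in $N'$ to the restriction of the marking equivalence $N\to N'$. The **sign** is $+1$ if this homeomorphism preserves the boundary orientations induced by the compact cores, and $-1$ otherwise.

**Theorem A.** *Let $\Gamma$ be finitely generated and let $\rho,\rho':\Gamma\to G$ be arbitrary. Consider the following conditions.*

* **(a)** *Neither representation is essential.*
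* **(b)** *They are conjugate in $G$.*
* **(c)** *Both are discrete and geometrically infinite, and they have the same kernel. For some torsion-free finite-index subgroup $\Lambda\le\Gamma/\ker\rho$, every degenerate end of either of $\mathbb H^3/\rho(\Lambda)$ and $\mathbb H^3/\rho'(\Lambda)$ is shared by the other with sign $+1$.*

*Then:*

1. *If none of these holds, $\|V(\rho)-V(\rho')\|\ge v_3$.*
2. *If one of these holds, $\|V(\rho)-V(\rho')\|=0$.*

The constant is optimal: take $\rho$ essential and $\rho'$ trivial. Part 1 contains the Nakano–Soma theorem and removes its hypothesis on cusps.

We also separate a class from the entire span of finitely many others.

**Theorem B.** *Let $\rho_0,\dots,\rho_k:\Gamma\to G$ satisfy one of the following.*

* **(i)** *$\Gamma$ is any group, $\rho_0$ is dense, and no $\rho_i$ with $i\ge1$ is conjugate to $\rho_0$ in $\mathrm{Isom}(\mathbb H^3)$.*
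* **(ii)** *$\Gamma$ is finitely generated, $\rho_0$ is discrete and essential, and $\ker\rho_0\not\subset\ker\rho_i$ for all $i\ge1$.*
* **(iii)** *$\Gamma$ is finitely generated and torsion-free, all $\rho_i$ are discrete and faithful, and $\mathbb H^3/\rho_0(\Gamma)$ has a degenerate end shared by none of the other quotients.*

*Then $\|V(\rho_0)+\sum_{i\ge1}a_iV(\rho_i)\|\ge v_3$ for all real $a_i$.*

Conjugating by an orientation-reversing isometry changes the sign of $V$. So (i) shows that $V(\rho)$ determines a dense $\rho$ up to $G$-conjugacy. Case (iii) replaces Farre's $\epsilon(\Gamma)$ by $v_3$ and allows parabolics.

Theorems A(1) and B do not use the Ending Lamination Theorem. Theorem A(2) uses it in the form (F6) below. That part asserts vanishing of the seminorm; we do not claim equality in unreduced cohomology.

## 2. Results used

**(F1)** Pullback does not increase the seminorm. Restriction to a finite-index subgroup, or to a normal subgroup with amenable quotient, is isometric ([Mo, §8.6], [NaS, Lemma 2.1]).

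**(F2)** A finitely generated Kleinian group of infinite covolume has volume class zero if it is elementary or geometrically finite. Otherwise its class has norm $v_3$ [So1].

**(F3)** A dense representation of any group has $\|V(\rho)\|=v_3$. A subgroup of $G$ that is neither dense nor discrete preserves a point of $\overline{\mathbb H}{}^3$, a line or a plane, and so has class zero [Fa3].

In particular, inessential representations have class zero.

### Ends

In this subsection and in §§4, 5 and 7, $\Lambda$ is a finitely generated torsion-free non-abelian group. The representations $\rho,\rho':\Lambda\to G$ are discrete and faithful, with quotients $N,N'$ of infinite volume.

Fix $\delta>0$ with $2\delta$ less than the Margulis constant. The *thin part* consists of the points lying on an essential loop of length less than $\delta$. Let $N^0$ be $N$ minus the cusp components of the thin part, and let $(M,P)$ be a relative compact core of $N^0$.

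By tameness [Ag1, CG], each end $e$ of $N^0$ has a neighbourhood $E\cong S\times[0,\infty)$, where $S$ is a free side of $(M,P)$. Adding the vertical rays from $\partial S\times[0,\infty)$ into the cusps gives a set $\hat E\cong\operatorname{int}S\times[0,\infty)$. An end is *degenerate* if it has a neighbourhood inside the convex core.

Fix a hyperbolic metric on $S$ with geodesic boundary, and write $|\alpha|$ for geodesic length in it. A *curve* is an essential non-peripheral simple closed curve. We write $\alpha_n\to\lambda$ if every accumulation point of $(\alpha_n)$ in $\mathcal{PML}(S)$ has support $\lambda$.

Given a pants decomposition of $S$, choose an endpoint of each lifted cuff and boundary line, equivariantly. Each pair of pants then splits into two ideal triangles, which we straighten in $N'$. Suppose that the interior cuffs are loxodromic and the triangles are non-degenerate. The result is a 1-Lipschitz pleated surface $f:X\to N'$, which we call a **spun surface** [Th]. The hyperbolic surface $X$ has area $2\pi|\chi(S)|$. A component of $\partial S$ becomes a cusp of $X$ if it is parabolic in $N'$, and a geodesic boundary component otherwise.

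**(F4)** ([Th, Bon, Ca1]; Canary's branched cover handles compressible $S$.) Let $e$ be degenerate with ending lamination $\lambda$, equipped with a transverse measure.

1. $\lambda$ is minimal, filling, and in the Masur domain. In particular, $i(m,\lambda)$ is bounded away from $0$ over all meridians $m\subset S$.
2. Curves represented in $\hat E$ by loops of bounded length that exit $e$ converge to $\lambda$.
3. If pants decompositions converge to $\lambda$, then their spun surfaces in $N$ eventually exist, lie in $\hat E$, are properly homotopic there to a level surface, and exit $e$.

**(F5)** (Namazi–Souto [NS, Theorem 1.4].) Let $(M,P_0)$ be a pared manifold, and let $\rho'$ be a discrete faithful representation of $\pi_1M$ that is parabolic on $P_0$. Let $\lambda$ be a filling Masur domain lamination on a free side $S$. Suppose $\lambda$ is not realized by a pleated surface in $N'$. Then $S\to N'$ is homotopic to a homeomorphism onto a free side of a relative core of $N'$. This side faces a degenerate end whose ending lamination is the image of $\lambda$.

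**(F6)** (Ending Lamination Theorem, bi-Lipschitz form.) If $N'$ shares $e$ with sign $+1$, then the two ends have neighbourhoods in $N^0$ and $N'^0$ that are bi-Lipschitz homeomorphic, preserving orientation and in the given homotopy class.

For incompressible ends, which include all ends of closed surface groups, (F6) follows from [Mi, BCM]. For compressible ends it comes from the general model theorem, proved in Bowditch's manuscript [Bow] and outlined in [BCM, §1.3]. We use (F6) only in §7.

## 3. Dense representations and different kernels

For a degenerate end $e$, let $H_e\le\Lambda$ be the image of the fundamental group of the component of $\partial M$ containing $S$. It is the fundamental group of a compression body, hence a free product of closed surface groups and infinite cyclic groups. The set $\hat E$ lifts to $\mathbb H^3/\rho(H_e)$.

The first lemma is essentially due to Nakano and Soma [NaS, Lemma 2.5].

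**Lemma 1.** *If $q:\Gamma\to\Lambda$ is surjective and $\alpha\in H^3_b(\Lambda)$, then $\|q^*\alpha\|\ge\|\alpha|_{H_e}\|$. Moreover, every essential representation has $\|V(\rho)\|=v_3$.*

*Proof.* By the Kurosh theorem, $K=[H_e,H_e]$ is free. So its inclusion into $\Lambda$ lifts to $\Gamma$. By (F1),
$$\|q^*\alpha\|\ge\|\alpha|_K\|=\|\alpha|_{H_e}\|.$$

For the second statement, the dense case is (F3). In the discrete case, pass to finite index so that the image is torsion-free. If the image is geometrically infinite, apply the first statement and (F2). If it is a lattice, it contains a virtual fibre group [Ag2, Wi]. This group is geometrically infinite and has free commutator subgroup, so it can replace $H_e$. ∎

Say that $\rho_0$ *controls* $\sigma$ if $\rho_0(g_n)\to1$ implies $\sigma(g_n)\to1$. Call $\sigma$ *non-elementary* if it has no finite orbit in $\overline{\mathbb H}{}^3$.

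**Lemma 2.** *Let $\rho_1,\dots,\rho_k$ be non-elementary representations of a group $\Gamma$, none controlled by $\rho_0$. Given $x_1,\dots,x_r\in\Gamma$, there are $y_1,\dots,y_r\in\Gamma$ with $\rho_0(y_j)$ arbitrarily close to $\rho_0(x_j)$ such that, for every $i\ge1$, the elements $\rho_i(y_j)$ freely generate a Schottky group.*

*Proof.* We first fix $i$ and find $t_n$ with $\rho_0(t_n)\to1$ and $\rho_i(t_n)\to\infty$. Take $g_n$ with $\rho_0(g_n)\to1$ and $\rho_i(g_n)\not\to1$. If $\rho_i(g_n)$ is unbounded, a subsequence works. Otherwise the closed group
$$L=\{h\in G:(1,h)\in\overline{(\rho_0,\rho_i)(\Gamma)}\}$$
is non-trivial, and it is normalized by $\rho_i(\Gamma)$. If $L$ were compact, its fixed set would be a $\rho_i$-invariant point or line. So $L$ is non-compact, and a diagonal sequence gives $t_n$.

One sequence can serve all $i$. Suppose $s_n$ serves $i<l$ and $t_n$ serves $l$. Pass to a subsequence so that each $\rho_i(t_n)$ is bounded or tends to infinity. If $m(n)$ grows fast enough, $s_nt_{m(n)}$ serves all $i\le l$.

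After a further subsequence, there are $a_i,b_i\in S^2$ such that $\rho_i(t_n)\to a_i$ locally uniformly on $S^2\setminus\{b_i\}$. Choose $v_1,\dots,v_r,u_1,\dots,u_r\in\Gamma$ successively so that, for each $i$:

* the $2r$ points $\rho_i(u_j)a_i$ and $\rho_i(v_j)b_i$ are distinct;
* $\rho_i(x_jv_j)a_i\ne\rho_i(u_j)b_i$ for all $j$.

Each choice must avoid finitely many cosets of point stabilizers. These stabilizers have infinite index, so the choice is possible by B. H. Neumann's lemma.

Put $y_j=(u_jt_nu_j^{-1})\,x_j\,(v_jt_nv_j^{-1})$. As $n\to\infty$, we have $\rho_0(y_j)\to\rho_0(x_j)$, while $\rho_i(y_j)\to\rho_i(u_j)a_i$ locally uniformly off $\rho_i(v_j)b_i$. Ping-pong with small disjoint discs about the $2r$ points finishes the proof. ∎

**Proof of Theorem B(i) and (ii).** Discard the elementary $\rho_i$, whose classes vanish. We claim that $\rho_0$ controls none of the remaining ones. This is clear in case (ii). In case (i), control would make $\rho_0(g)\mapsto\rho_i(g)$ extend to a non-trivial continuous endomorphism of $G$. Such an endomorphism is conjugation by an isometry of $\mathbb H^3$, which is excluded.

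In case (i), choose the $x_j$ so that the $\rho_0(x_j)$ are near $1$ and their logarithms form a real basis of the Lie algebra. All nearby tuples then generate dense subgroups [BG, Theorem 2.1]. In case (ii), let the $x_j$ generate $\Gamma$. Discreteness then forces $\rho_0(y_j)=\rho_0(x_j)$.

Let $\iota:F_r\to\Gamma$ send a free basis to the $y_j$ of Lemma 2. Then $\rho_0\iota$ is essential, while $V(\rho_i\iota)=0$ for $i\ge1$ by (F2). The pullback of the linear combination is therefore $V(\rho_0\iota)$, which has norm $v_3$ by Lemma 1. ∎

## 4. Spun surfaces

### Primitives of the volume form

For a parabolic or loxodromic $g$, put $Y_g(x)=-\frac14(v_++v_-)$. Here $v_\pm$ are the unit vectors at $x$ pointing to the fixed points of $g$, with $v_+=v_-$ if $g$ is parabolic. Then
$$|Y_g|\le\tfrac12,\qquad\operatorname{div}Y_g=1.$$

Let $\theta:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. Put
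$$\phi(x)=1-\prod_{g\in\rho(\Lambda)\setminus\{1\}}\theta(d(x,gx)).$$
By the Margulis lemma, the elements $g\ne1$ moving $x$ at most $2\delta$ all give the same field $Y=Y_g$. Thus $\phi Y$ is a bounded smooth vector field on $N$. Define $w$ by
$$1=w+\operatorname{div}(\phi Y).\tag{1}$$

The function $w$ vanishes on the thin part. It is bounded, because at a thick point only boundedly many factors of the product differ from $1$. The formulas also show that $w$ converges locally uniformly when the groups converge geometrically to a discrete torsion-free group.

Since $N^0$ is connected and non-compact, $H^3(N^0,\partial N^0)=0$. So $w\,d\mathrm{vol}$ has a primitive that vanishes on some cusp neighbourhoods. Call a set **confined** if it becomes relatively compact after removing any chosen cusp neighbourhoods. By (1),
$$d\mathrm{vol}=d\eta\quad\text{for a 2-form $\eta$ bounded on every confined set.}\tag{2}$$
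The same constructions give $w'$ and $\eta'$ on $N'$.

### The enclosed volume is almost positive

Let $f:X\to\hat E$ be a spun surface properly homotopic to a level surface. Let $d_f$ be the local degree of a homotopy from the level $0$ to $f$. It is an integrable function, equal to $1$ just above the level $0$ and to $0$ beyond $f(X)$.

**Lemma 3.** *There is a constant $C$, independent of $f$, with $\int\max(-d_f,0)\le C$.*

*Proof.* Let $O$ be a component of $\hat E\setminus f(X)$ on which $d_f<0$. We claim that $\pi_1O$ has cyclic image in $\pi_1\hat E$.

If not, choose a finite connected graph $K\subset O$ with non-cyclic image. Truncate the cusps above $K$ and double along the truncating annuli. Let $D$ be the double of $S$, or $S$ itself if it is closed. We obtain a singular surface $D\to Q\setminus K$, where $Q=D\times[0,T]$, which is homotopic in $Q$ to a level.

The singular and embedded Thurston norms agree [Ga, Corollary 6.18]. So the class of this surface in $H_2(Q\setminus K)$ has an embedded representative $F$ with $\chi_-(F)\le|\chi(D)|$. Every component of $F$ separates $Q$. Some component separates the two boundary components, so it projects to $D$ with degree $\pm1$ and has genus at least that of $D$.

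All other components are therefore spheres or tori. Each bounds a ball, a solid torus, or a region contained in a ball, and none of these can contain $K$. The degree at $K$ depends only on the class in $H_2(Q\setminus K)$, so it is $0$ or $1$. This contradiction proves the claim.

Thus each such $O$ lifts to a cover of $N$ with cyclic fundamental group. Apply the divergence theorem to a field $Y_g$ on that cover, and sum over $O$. Each side of $f(X)$ is counted at most once. Hence $u=\max(-d_f,0)$ is non-zero on a set of volume at most $A=2\pi|\chi(S)|$. Its total variation is also at most $A$.

By (1), we have $\int u\le\int uw+A/2$. It remains to bound the integral of $u$ over the thick part, which is connected and non-compact. Cover it with bounded multiplicity by embedded balls of a fixed small radius, with definite overlaps. Each ball lies in a connected chain of boundedly many balls whose union has volume at least $2A$. The function $u$ vanishes on at least half of this union. The Poincaré inequality therefore bounds its integral there by a constant times its variation there. The chains have bounded overlap, so summing gives the bound. ∎

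### Ends that are not shared

Fix a degenerate end $e$ of $N$ with data $(S,\lambda)$. The next two lemmas adapt arguments of Otal [Ot]; see also [Le].

**Lemma 4.** *Suppose $\partial S$ is parabolic in $N'$ and $\lambda$ is realized in $N'$. If $\alpha_n\to\lambda$, then the geodesic representatives of $\alpha_n$ in $N'$ eventually exist, stay in a compact set, and have lengths tending to infinity.*

*Proof.* Let $F:\tilde S\to\mathbb H^3$ lift a smooth map $S\to N'$ in the marking class. Since $\lambda$ is realized, $F$ maps its leaves to uniform quasi-geodesics. It suffices to treat subsequences along which $\alpha_n$ has a Hausdorff limit. This limit is $\lambda$ together with finitely many isolated leaves, each asymptotic at both ends to leaves of $\lambda$.

Suppose an isolated leaf $l$ does not map to a quasi-geodesic. Then its two rays map to quasi-geodesic rays with the same endpoint. So there are $s_j,t_j\to\infty$ with $F(\tilde l(-s_j))$ and $F(\tilde l(t_j))$ at bounded distance. By discreteness, the corresponding points are at bounded distance in the cover $\tilde S/\ker(\pi_1S\to\Lambda)$. These pairs of points subconverge modulo the deck group.

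Consequently, two segments $l[-s_j,t_j]$ and $l[-s_k,t_k]$ of very different lengths, together with two arbitrarily short arcs, form a loop that is null-homotopic in $M$. The loop is essential in $S$ by the triangle inequality. Its $\lambda$-transverse measure is arbitrarily small.

Put the loop in general position, with double points off $\lambda$. The loop theorem, in its cut-and-paste form [He, Chapter 4], gives a meridian that runs over each arc of the loop at most once. This contradicts (F4)(1).

So all leaves of the limit map to uniform quasi-geodesics. By the local-to-global principle, so do the lifts of $\alpha_n$ for large $n$. The conclusion follows from the Morse lemma and $|\alpha_n|\to\infty$. ∎

Now let $\Pi_n\to\lambda$ be pants decompositions. Their spun surfaces $f_n:X_n\to N'$ exist for large $n$. Indeed, by (F4)(3) the interior cuffs eventually avoid any finite set of conjugacy classes of maximal abelian subgroups, so they are loxodromic in $N'$. Also by (F4)(3), the pants groups are non-abelian in $\Lambda$, so the triangles are non-degenerate.

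**Lemma 5.** *If $N'$ does not share $e$, then $\bigcup_nf_n(X_n)$ is confined.*

*Proof.* Let $\gamma_n$ be a curve of $\Pi_n$. Then $\ell_{X_n}(\gamma_n)=\ell_{N'}(\gamma_n)\le C|\gamma_n|$. Suppose that, along a subsequence, curves $\alpha_n$ satisfy $\ell_{X_n}(\alpha_n)\to0$. The collar lemma gives $i(\alpha_n,\gamma_n)/|\gamma_n|\to0$. Since $\lambda$ is minimal and filling,
$$\ell_{X_n}(\alpha_n)\to0\quad\Longrightarrow\quad\alpha_n\to\lambda.\tag{3}$$

*Case 1: every component of $\partial S$ is parabolic in $N'$.* This includes closed $S$. Apply (F5), with $P_0$ the union of the components of $P$ that are parabolic in $N'$. It shows that $\lambda$ is realized. By (3) and Lemma 4, the closed geodesics of $X_n$ have lengths bounded below. By Lemma 4 again, $f_n(\gamma_n)$ stays in a compact set.

*Case 2: some component $\beta$ of $\partial S$ is loxodromic in $N'$.* Then $f_n(\beta)$ is a fixed closed geodesic. Suppose that curves pinch along a subsequence. Pass to a limit of the thick piece of $X_n$ containing $\beta$. This piece abuts the collar of a pinching curve $\alpha_n$. So $\alpha_n$ has a representative of bounded length at bounded distance from $\beta$. The $\alpha_n$ therefore lie in finitely many conjugacy classes of $\Lambda$. But by (3) and (F4)(3), their geodesics in $N$ exit $e$, a contradiction.

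In both cases the $X_n$ have uniformly bounded diameter outside any fixed size of cusp, and each has a simple closed geodesic mapped into a fixed compact set. Since $f_n$ is 1-Lipschitz, it maps small cusps of $X_n$ into small cusps of $N'$. The lemma follows. ∎

## 5. A functional that detects one end

**Proposition 6.** *For each degenerate end $e$ of $N$ there is a linear functional $m_e$ on $H^3_b(\Lambda)$ with*
$$|m_e(\alpha)|\le\|\alpha|_{H_e}\|,\qquad m_e(V(\rho))=v_3.$$
*For every discrete faithful $\rho'$, it satisfies:*

* *$m_e(V(\rho'))=0$ if $N'$ does not share $e$;*
* *$m_e(V(\rho'))\le0$ if $N'$ shares $e$ with sign $-1$.*

The construction is a version, using differential forms, of the Gromov–Thurston smearing applied in [So1].

### From cochains to forms

Let $\mathcal X$ be a countable set, and give $\operatorname{Prob}(\mathcal X)$ the $\ell^1$ metric. Extend a bounded alternating $q$-cochain $c$ on $\mathcal X$ multilinearly. Its Whitney form on $\operatorname{Prob}(\mathcal X)$ is
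$$\Omega(c)_\mu(v_1,\dots,v_q)=q!\,c(\mu,v_1,\dots,v_q).$$
The integral of $\Omega(c)$ over the simplex spanned by $x_0,\dots,x_q\in\mathcal X$ is $c(x_0,\dots,x_q)$. Since tangent vectors have total mass zero, $d\Omega(c)=\Omega(\delta c)$. On finite simplices, all this also holds for unbounded $c$.

Let $c$ be an invariant bounded 3-cocycle, $W$ a compact oriented 3-manifold, and $F_0,F_1:\tilde W\to\operatorname{Prob}(\mathcal X)$ equivariant Lipschitz maps. Stokes' theorem for the linear homotopy between them gives, for any metric on $\partial W$,
$$\Big|\int_WF_0^*\Omega(c)-\int_WF_1^*\Omega(c)\Big|\le12\,\|c\|_\infty\int_{\partial W}\max(|dF_0|,|dF_1|)^2.\tag{4}$$

For a discrete torsion-free group $H<G$, define $\nu:\mathbb H^3\to\operatorname{Prob}(H)$ by making $\nu_x(h)$ proportional to $(\cosh d(x,ho))^{-3}$. This map is equivariant and smooth, and its derivatives of each order are bounded. Limits below are taken along a fixed non-principal ultrafilter.

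**Lemma 7.** *Let $d_n$ be compactly supported functions on $\mathbb H^3/H$ with uniformly bounded total variation. Suppose $V_n=\int d_n\to\infty$ and $V_n^{-1}\int|d_n|\to1$. Then*
$$m([c])=v_3\lim_n\frac1{V_n}\int d_n\,\nu^*\Omega(c)$$
*defines a linear functional on $H^3_b(H)$ with $|m(\alpha)|\le\|\alpha\|$.*

*Proof.* We may use alternating cochains, since alternation does not increase norms. Coboundaries of bounded cochains give $0$, by integration by parts.

Normalize Haar measure on $H\backslash G$ to project to Riemannian volume, and put
$$\bar c(x_0,\dots,x_3)=\lim_n\frac1{V_n}\int_{H\backslash G}d_n(uo)\,c(\nu_{ux_0},\dots,\nu_{ux_3})\,du.$$
The derivative bounds on $\nu$ give convergence in $C^\infty_{\rm loc}$. So $\bar c$ is a smooth cocycle with $\|\bar c\|_\infty\le\|c\|_\infty$. It is $G$-invariant, because $\int|d_n(ugo)-d_n(uo)|\,du$ is at most $d(o,go)$ times the total variation of $d_n$.

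The van Est map sends a smooth invariant cocycle $\kappa$ to the 3-form $6\,\partial_{x_1}\partial_{x_2}\partial_{x_3}\kappa$ on the diagonal. It sends $\operatorname{vol}$ to $d\mathrm{vol}$, and it sends $\bar c$ to $t\,d\mathrm{vol}$ with $t=m([c])/v_3$. By van Est's theorem, $\bar c$ and $t\operatorname{vol}$ are cohomologous in the continuous cohomology of $G$.

Evaluate both on a closed hyperbolic 3-manifold. Its simplicial volume is its volume divided by $v_3$ [Th, Chapter 6]. Hence $|t|v_3\le\|\bar c\|_\infty\le\|c\|_\infty$. ∎

### Proof of Proposition 6

Let $\mathcal A$ be the set of maximal abelian subgroups of $\Lambda$, with the conjugation action, and put $\mathcal X=\Lambda\sqcup\mathcal A$. Each $A\in\mathcal A$ is its own normalizer. So for each discrete faithful $\rho'$ there is an equivariant map $\xi':\mathcal X\to\overline{\mathbb H}{}^3$ that is an orbit map on $\Lambda$ and sends each $A$ to a fixed point of $\rho'(A)$. We use these fixed points to spin surfaces in $N'$, and do the same in $N$.

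**Step 1: definition of $m_e$.** Take spun surfaces exiting $e$, and choose pants decompositions $\Pi_n$ of bounded length on them by Bers' theorem. By (F4)(2), $\Pi_n\to\lambda$. Let $g_n:\Sigma_n\to\hat E$, $n\ge0$, be the spun surfaces of $\Pi_n$. Their cuffs have bounded length.

Choose a Lipschitz homotopy in $\hat E$ from $g_0$ to $g_n$ that is vertical and height-preserving deep in the cusps. Truncate it to a map $G_n:W=S\times[0,1]\to\hat E$. We truncate so high that the discarded volume is at most $1$, and that $\partial S\times[0,1]$ carries a metric of area at most $1$ for which $G_n$ is 1-Lipschitz. On the rest of $\partial W$ we use the metrics of $\Sigma_0$ and $\Sigma_n$. Thus $\partial W$ has bounded area.

Let $d_n$ be the local degree of $G_n$. It has bounded total variation, and it equals $d_{g_n}-d_{g_0}$ below the truncation. By Lemma 3, its negative part has bounded integral. Since $g_n$ exits $e$, it follows that $V_n=\int d_n\to\infty$.

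Lift to $\mathbb H^3/\rho(H_e)$, apply Lemma 7, and put $m_e(\alpha)=m(\alpha|_{H_e})$.

**Step 2: a formula for $m_e(V(\rho'))$.** Let $f_n$ be the spun surface of $\Pi_n$ in $N'$. We claim that
$$m_e(V(\rho'))=v_3\lim_n\frac1{V_n}\int_{f_n}\eta'.\tag{5}$$

The bounded cocycle $c=\operatorname{vol}\circ\,\xi'$ on $\mathcal X$ restricts on $\Lambda$ to a representative of $V(\rho')$. Each straight simplex with vertices in $\xi'(\mathcal X)$ has confined image in $N'$. So by (2), $c=\delta b$, where the possibly unbounded cochain $b$ integrates $\eta'$ over straight triangles.

Put $F_0=\nu\circ\tilde G_n$, so that $\int_WF_0^*\Omega(c)=\int d_n\,\nu^*\Omega(c)$. We construct a second equivariant map $F_1:\tilde W\to\operatorname{Prob}(\mathcal X)$.

Since the cuffs have bounded length, removing suitable collars and cusps from $\Sigma_0$ and $\Sigma_n$ leaves pairs of pants that are uniformly bi-Lipschitz to a fixed one. The rest of $\partial W$ consists of annuli. Define $F_1$ as follows.

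* On a lifted annulus, it is the Dirac mass at the member of $\mathcal A$ containing the image of its stabilizer.
* Cut each pair of pants into two hexagons. On each lifted hexagon, use a fixed Lipschitz map onto the corresponding 2-simplex, collapsing the three cuff sides to the three vertices just assigned.
* Extend over $\tilde W$ by a partition of unity, so that $F_1$ is Lipschitz and locally takes values in a finite simplex.

Both $F_0$ and $F_1$ are uniformly Lipschitz on the boundary. By (4) and Stokes' theorem,
$$\int d_n\,\nu^*\Omega(c)=\int_WF_1^*\Omega(\delta b)+O(1)=\int_{\partial W}F_1^*\Omega(b)+O(1).$$
The annuli contribute $0$, and the hexagons of $\Sigma_0$ contribute a constant. Each hexagon of $\Sigma_n$ contributes the integral of $\eta'$ over the corresponding ideal triangle of $f_n$. This proves (5).

**Step 3: evaluation.** For $\rho'=\rho$ we have $\int_{g_n}\eta=V_n+O(1)$, so $m_e(V(\rho))=v_3$.

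If $N'$ does not share $e$, then Lemma 5, (2) and the area bound give $\int_{f_n}\eta'=O(1)$. So $m_e(V(\rho'))=0$.

If $N'$ shares $e$ with sign $-1$, apply (F4)(3) in $N'$. The $f_n$ are then spun surfaces exiting the corresponding end, with reversed orientation. Hence $\int_{f_n}\eta'=-\int d_{f_n}+O(1)$, which is bounded above by Lemma 3. So $m_e(V(\rho'))\le0$. ∎

## 6. Proofs of Theorems B(iii) and A(1)

Theorem B(iii) follows by applying $m_e$ to the linear combination.

For Theorem A(1), assume that $\|V(\rho)-V(\rho')\|<v_3$ and that (a) fails. Essential classes have norm $v_3$ and inessential ones vanish, so both representations are essential.

Suppose they are conjugate in $\mathrm{Isom}(\mathbb H^3)$. An orientation-reversing conjugator would give distance $2v_3$, so (b) holds. From now on suppose that they are not conjugate in $\mathrm{Isom}(\mathbb H^3)$.

By Theorem B(i), neither is dense, so both are discrete. By Theorem B(ii), applied in both directions, they have the same kernel.

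A finitely generated non-elementary Kleinian group is a lattice exactly when its rational Euler characteristic vanishes. So if one image were a lattice, both would be, and Mostow–Prasad rigidity would make the representations conjugate. Hence both are geometrically infinite.

Let $\Lambda\le\Gamma/\ker\rho$ be torsion-free of finite index, and let $\bar\rho,\bar\rho'$ be the induced representations of $\Lambda$. Suppose a degenerate end $e$ of $N$ is not shared by $N'$ with sign $+1$. Restrict to the preimage of $\Lambda$ in $\Gamma$. Lemma 1 and Proposition 6 give
$$\|V(\rho)-V(\rho')\|\ge\big\|(V(\bar\rho)-V(\bar\rho'))|_{H_e}\big\|\ge m_e\big(V(\bar\rho)-V(\bar\rho')\big)\ge v_3,$$
a contradiction. By symmetry, (c) holds. ∎

## 7. Proof of Theorem A(2)

Cases (a) and (b) are immediate. In case (c), it suffices by (F1) to work with $\Lambda$. The manifolds $N$ and $N'$ need not be homeomorphic, and need not have the same parabolics. We combine McMullen's inflexibility argument [Mc] with an estimate of Floyd [Fl].

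**Step 1: a quasi-isometry.** Let $Z\subset N^0$ be the union of a relative compact core and the neighbourhoods of the degenerate ends. Choose the core so that $Z$ contains the part of the convex core lying in $N^0$, and so that $\tilde Z$ meets each cusp horosphere in a strip, half-plane or plane. Let $d_Z$ be the path metric of $\tilde Z\subset\mathbb H^3$. Then
$$d(x,y)\le d_Z(x,y)\le Ce^{d(x,y)/2}.\tag{6}$$
For the upper bound, first move $x$ and $y$ a bounded distance into the convex hull. Then replace each passage of $[x,y]$ through a horoball, of length $l$, by a horospherical path of length $2\sinh(l/2)$. Define $Z'$ in the same way.

By (F4)(3), sharing gives a bijection between the degenerate ends of $N$ and $N'$. By (F6), there is an orientation-preserving bi-Lipschitz homeomorphism $h:U\to U'$, compatible with the markings, where $U$ and $U'$ are unions of neighbourhoods of these ends. It lifts to an equivariant homeomorphism $\tilde h$ of the full preimages.

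The sets $Z\setminus U$ and $Z'\setminus U'$ are relatively compact. So $\tilde h$ and its inverse extend to equivariant coarsely Lipschitz maps that are coarse inverses. Thus $\tilde h:\tilde Z\to\tilde Z'$ is a quasi-isometry. We may assume $\tilde h(o)=o'$ for base points in the convex hulls lying over $Z\setminus U$ and $Z'\setminus U'$.

We also extend $h$ into the cusps above $U$, by $(z,t)\mapsto(h(z),t)$ in upper half-space coordinates with the cusp boundaries at height $1$. This extension is uniformly locally bi-Lipschitz.

**Step 2: cocycles supported far out.** On $Z$, put
$$\chi_k=\min\big(1,\max(0,\,d_Z(\cdot,Z\setminus U)/k-1)\big).$$
Put $\chi_k'=\chi_k\circ h^{-1}$ on $U'$, and extend both functions by zero. For $\mathbf g\in\Lambda^4$, let $\Delta(\mathbf g)$ and $\Delta'(\mathbf g)$ be the oriented straight simplices on the corresponding orbit points. Define
$$c_k(\mathbf g)=\int_{\Delta(\mathbf g)}\chi_kw\,d\mathrm{vol},\qquad c'_k(\mathbf g)=\int_{\Delta'(\mathbf g)}\chi'_kw'\,d\mathrm{vol}.$$

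We claim that $[c_k]=V(\rho)$, and likewise $[c_k']=V(\rho')$. The simplices lie in the convex hull. On the convex core, (1) shows that $1-\chi_kw$ is $\operatorname{div}(\phi Y)$ plus a compactly supported function.

Every compactly supported 3-form on $N$ has a bounded primitive. Indeed, choose bump forms $\beta_j$ of integral one, on a chain of overlapping balls of fixed radius and bounded multiplicity that runs to infinity in the thick part. Then $\beta_0=\sum_j(\beta_j-\beta_{j+1})$ has a bounded primitive. Any compactly supported 3-form differs from a multiple of $\beta_0$ by the differential of a compactly supported form.

Straight triangles have area at most $\pi$, so a bounded primitive defines a bounded cochain. This proves the claim.

It remains to show that $\|c_k-c'_k\|_\infty\to0$. Suppose instead that
$$|c_k(\mathbf g_k)-c'_k(\mathbf g_k)|\ge\epsilon>0\tag{7}$$
along a subsequence. The argument below is symmetric, so assume $|c_k(\mathbf g_k)|\ge\epsilon/2$. We pass to further subsequences freely.

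**Step 3: geometric limits.** The simplices $\Delta_k=\Delta(\mathbf g_k)$ have volume bounded below and surface area at most $4\pi$. So their inradii are bounded below. Viewed from their incentres, they converge to a non-degenerate simplex. Volume is continuous at non-degenerate simplices, so their indicator functions converge in $L^1$.

Hence there are points $p_k$, at bounded distance from the incentres, at which $\chi_kw\ne0$. These points are thick and exit the degenerate ends. Apply elements of $G$ to move both $p_k$ and $\tilde h(p_k)$ to the origin of the ball model. Then $\Delta_k$ converges to a non-degenerate ideal simplex $\Delta_\infty$.

The conjugates of $\rho(\Lambda)$ converge geometrically to a discrete torsion-free group $\Lambda_\infty$. The normalized maps $\tilde h$ and $\tilde h^{-1}$ are uniformly Lipschitz on balls about the origin whose radii tend to infinity. So the maps $\tilde h$ converge to an orientation-preserving bi-Lipschitz homeomorphism $h_\infty$ of $\mathbb H^3$. The conjugates of $\rho'(\Lambda)$ converge to $h_\infty\Lambda_\infty h_\infty^{-1}$.

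The injectivity radius is bounded above on the convex core of $N$ [Ca2]. It is therefore bounded above on all of $\mathbb H^3/\Lambda_\infty$. Such a group has limit set $S^2$ and admits no invariant measurable line field [Mc, Theorem 2.9]. Hence the quasiconformal boundary map of $h_\infty$ is a Möbius transformation $A\in G$.

**Step 4: the vertices.** We show that $\Delta'(\mathbf g_k)\to A\Delta_\infty$. Let $z_k\to\zeta$ be vertices of $\Delta_k$, and let $\tilde h(z_k)\to\zeta'$ be the corresponding vertices of $\Delta'(\mathbf g_k)$. Let $\sigma_k$ be a unit-speed $d_Z$-geodesic from $p_k$ to $z_k$.

By (6), the Euclidean distance from $\sigma_k(j)$ to $\sigma_k(j+1)$ is
$$O\big(e^{-d(0,\sigma_k(j))}\big)=O(j^{-2}).$$
Since $\tilde h$ is a quasi-isometry, (6) for $Z'$ gives the same bound for their images. Summing over $j\ge T$, we obtain uniformly in $k$
$$|\sigma_k(T)-z_k|=O(1/T),\qquad|\tilde h(\sigma_k(T))-\tilde h(z_k)|=O(1/T).$$
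Let $q_T=\lim_k\sigma_k(T)$. As $T\to\infty$, we get $q_T\to\zeta$ and $h_\infty(q_T)\to\zeta'$. So $\zeta'=A\zeta$.

**Step 5: conclusion.** The weights $w$ and $w'$ converge locally uniformly to $w_\infty$ and $w_\infty\circ A^{-1}$, where $w_\infty$ is the weight of $\Lambda_\infty$.

The cutoffs are $O(1/k)$-Lipschitz for $d_Z$ and $d_{Z'}$, and they have the same value at the origin. By (6), they converge to a common constant $t$, uniformly on bounded subsets of the supports of the weights.

The weights are uniformly bounded, and the indicator functions of both sequences of simplices converge in $L^1$. Since $A$ preserves orientation, both $c_k(\mathbf g_k)$ and $c'_k(\mathbf g_k)$ tend to
$$t\int_{\Delta_\infty}w_\infty\,d\mathrm{vol}.$$
This contradicts (7). Therefore $\|V(\rho)-V(\rho')\|=0$. ∎
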